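\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsfonts,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\def\der{\partial}
\def\ra{\rightarrow}
\def\N{\mathbb{N}}
\def\CD{{\cal D}}
\def\CH{{\cal H}}
\def\CO{{\cal O}}
\def\CS{{\cal S}}
\def\CF{{\cal F}}
\def\CL{{\cal L}}
\def\CM{{\cal M}}
\def\fg{\mathfrak{g}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fP{\mathfrak{P}}
\def\Der{{\rm Der}}
\def\Sym{{\rm Sym}}
\def\Spec{{\rm Spec}\,}
\def\ad{{\rm ad}}

\begin{document}

\title{The Nakai conjecture for cones in prime characteristic and in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a reduced finitely generated algebra over a field $K$. The Nakai conjecture says that $R$ is smooth if its ring of differential operators is generated by $R$ and the higher derivations. It is proved that the conjecture is {\em false} in every prime characteristic $p$: the cone $x^n+xy^{n-1}+yz^{n-1}=0$, where $n=p^s\geq 4$, is a counterexample. In characteristic zero, it is proved that the conjecture is {\em true} for the cone over an {\em arbitrary} projective variety, for all locally complete intersection surfaces, and for all hypersurfaces of dimension at most three.

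$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Frames of higher derivations.
\item Singular Nakai algebras in prime characteristic.
\item The algebra of symbols of a Nakai algebra.
\item Cones in characteristic zero.
\item Singular loci of small codimension.
\item Appendix: A lemma on traces.
\end{enumerate}
\end{abstract}

\section{Introduction}

In this paper, $K$ is a field, $\N:=\{0,1,\ldots\}$, and an {\em affine algebra} is a reduced finitely generated commutative $K$-algebra. The polynomial algebra in $m$ variables is denoted by $P_m$. For a commutative $K$-algebra $R$, $\Der(R)$ is the module of $K$-derivations, $\CD(R)$ is the ring of $K$-linear differential operators, and $\sigma(P)$ is the principal symbol of an operator $P$.

\medskip

{\bf The Nakai conjecture}. A {\em higher derivation} (or Hasse--Schmidt derivation) of $R$ is a sequence $e=(e_0={\rm id},e_1,e_2,\ldots)$ such that $a\mapsto\sum_je_j(a)t^j$ is a $K$-algebra homomorphism $R\ra R[[t]]$. Let $\CH(R)$ be the subring of $\CD(R)$ generated by $R$ and the components of all higher derivations. In characteristic zero, $\CH(R)$ is the ring generated by $R$ and $\Der(R)$.

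\medskip

{\it Definition}. An affine algebra $R$ is a {\bf Nakai algebra} if $\CH(R)=\CD(R)$.

\medskip

Smooth algebras are Nakai algebras, and the Nakai conjecture asserts the converse. For characteristic zero, see \cite{MV}. The version for prime characteristic is due to Ishibashi \cite{Ish-p}; see also Traves \cite{Tr1}. In every characteristic the conjecture holds when the normalization of $R$ is smooth, and so for curves (\cite{MV}, \cite{Ish-p}, \cite{Tr1}). It also holds when $R$ is a simple $\CD(R)$-module \cite{Tr2}. The first result of the paper refutes it in all prime characteristics and in all dimensions greater than one.

\begin{theorem}\label{A}
{\rm (Counterexamples in prime characteristic)} Let $K$ have characteristic $p>0$, and let $f\in K[x,y,z]$ be a form of degree $n\geq4$. Suppose that either

{\rm (a)} $n$ is a power of $p$ and $f=x^n+xy^{n-1}+yz^{n-1}$; or

{\rm (b)} $p$ is odd, $p$ divides $n$, and the plane curve $f=0$ is smooth.

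\noindent Then $R:=K[x,y,z]/(f)$ is a singular normal domain, and it has higher derivations $(E_i)$ and $(\theta_j)$ such that
$$\CD(R)=\bigoplus_{i,j\in\N}R\,E_i\theta_j.$$
For each $m\geq0$, $R\otimes P_m$ is a singular Nakai algebra.
\end{theorem}

{\it Remark}. Singular surfaces with a free module of derivations have been known in prime characteristic since Lipman's paper \cite{Lip}. His example $xy=z^p$ has the derivation $\der/\der z$, which moves the singular point and so is not the first component of a higher derivation. In Theorem \ref{A} both basic derivations are such components.

\medskip

{\bf Cones in characteristic zero}. Much of the work on the conjecture concerns cones. It is known for cones over smooth curves and for other two-dimensional cones (Bernstein, Gelfand and Gelfand \cite{BGG}, Vigu\'e \cite{Vig}, Ishibashi \cite{Ish-0}, Singh \cite{Si}), and for cones over smooth projective hypersurfaces (Yau, Zhu and Zuo \cite{YZZ}). The next theorem places no restriction on the dimension, the equations or the singularities.

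\begin{theorem}\label{B}
{\rm (The Nakai conjecture for cones)} Let $K$ have characteristic zero, and let $R=\oplus_{k\geq0}R_k$ be a graded Nakai algebra.
\begin{enumerate}
\item If $R\neq R_0$ then $R$ has a nonzero derivation of negative degree.
\item If $R_0=K$ and $R$ is generated by $R_1$ then $R$ is a polynomial algebra.
\end{enumerate}
\end{theorem}

{\bf Singular loci of small codimension}. In characteristic zero, the Zariski--Lipman conjecture says that $R$ is smooth if $\Der(R)$ is locally free. It is implied by the Nakai conjecture (Becker \cite{Be}, Rego \cite{Re}). It was proved for hypersurfaces by Scheja and Storch \cite{SS}, for graded algebras by Hochster \cite{Ho}, and for locally complete intersections by K\"allstr\"om \cite{Ka}. For hypersurfaces that are not cones, the Nakai conjecture itself is known for plane curves \cite{Si} and for special families, such as isolated singularities of modality at most two \cite{LXZ}.

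\begin{theorem}\label{C}
Let $K$ have characteristic zero.
\begin{enumerate}
\item A normal affine domain $R$ of dimension two is a Nakai algebra iff $\Der(R)$ is locally free.
\item A Nakai algebra which is a locally complete intersection is regular in codimension two.
\item A Nakai algebra of the form $P_{d+1}/(f)$ is regular in codimension three.
\end{enumerate}
In particular, the Nakai conjecture holds for locally complete intersection surfaces and for hypersurfaces of dimension at most three.
\end{theorem}

{\it Remark}. We recall an announcement (OpenAI, 2026) of a singular normal complex surface with free tangent sheaf. We have not been able to consult it, and nothing below depends on it. Such a surface would be a counterexample to the unrestricted conjecture over $\mathbb{C}$. We do not settle the conjecture for hypersurfaces whose singular locus has codimension at least four, or for weighted cones that have derivations of negative degree.

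\medskip

{\bf Descents}. We use a notion from Bavula's treatment of the ring $\CD(P_m)$ in \cite{Bav}. There, a ring of operators is identified by finding in it a family of divided powers, an {\em iterative descent}, which is then automatically a basis. Such families are built one level at a time. The Frobenius governs the passage between levels, and the possible corrections are controlled by comparing degrees.

In case (a) of Theorem \ref{A}, the first $n$ terms of an iterative descent on an open subset are regular on the whole cone, because they commute with the Frobenius power $x^n$. The next term is not regular. However, a comparison of degrees shows that it, and each later term, can be corrected. This is done in Sections \ref{S2} and \ref{S3}. In characteristic zero, bases of ordered monomials exist on the charts of a blow-up. They lead to a necessary condition on Nakai algebras (Theorem \ref{sym}), from which Theorems \ref{B} and \ref{C} are deduced.

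\section{Frames of higher derivations}\label{S2}

The aim of this section is a sufficient condition for an algebra to be a Nakai algebra (Proposition \ref{frame}). The characteristic is arbitrary.

\medskip

{\it Definition}, \cite{Bav}. Let $\delta=(\delta_1,\ldots,\delta_d)$ be commuting derivations of a ring $\Lambda$. A family $\{y^{[\alpha]},\alpha\in\N^d\}$ with $y^{[0]}=1$ is a $\delta$-{\em descent} if $\delta^\beta(y^{[\alpha]})=y^{[\alpha-\beta]}$ for all $\alpha,\beta$, where $y^{[\gamma]}:=0$ for $\gamma\notin\N^d$. It is {\em iterative} if, in addition, $y^{[\alpha]}y^{[\beta]}=\binom{\alpha+\beta}{\alpha}y^{[\alpha+\beta]}$.

\medskip

If the $\delta_i$ are locally nilpotent then a $\delta$-descent is a basis over the ring of constants \cite[Lemma 2.1]{Bav}:
\begin{equation}\label{desc}
\Lambda=\bigoplus_{\alpha\in\N^d}\Lambda^\delta y^{[\alpha]}.
\end{equation}

{\it Example}. Let $C$ be an \'etale algebra over $K[u_1,\ldots,u_d]$. The map $u_i\mapsto u_i+t_i$ extends uniquely to a homomorphism $C\ra C[[t_1,\ldots,t_d]]$, $a\mapsto\sum_\alpha\der^{[\alpha]}(a)t^\alpha$, with $\der^{[0]}={\rm id}$. The operators $\der^{[\alpha]}$ form an iterative descent in $\CD(C)$ for $\delta_i=-\ad(u_i)$, and the ring of constants is $C$. Hence $\CD(C)=\oplus_\alpha C\der^{[\alpha]}$. The operator $\der^{[\alpha]}$ has order $|\alpha|$, and ${\rm gr}\,\CD(C)$ is the divided power algebra of the free module $\Der(C)$.

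\medskip

{\it Definition}. Let $R$ be a normal affine domain of dimension $d$, and suppose that the complement of its smooth locus $U$ has codimension at least two. A {\bf frame} of $R$ is a $d$-tuple of higher derivations $e^{(1)},\ldots,e^{(d)}$ of $R$ whose first components form a basis of the tangent sheaf $T_U$.

\medskip

The following statement is essentially known; compare \cite{Be}, \cite{Re} and, in arbitrary characteristic, Narv\'aez Macarro \cite{NM}.

\begin{proposition}\label{frame}
If $R$ has a frame then the products $e^{[\alpha]}:=e^{(1)}_{\alpha_1}\cdots e^{(d)}_{\alpha_d}$, $\alpha\in\N^d$, form a basis of the left $R$-module $\CD(R)$. In particular, $R$ is a Nakai algebra.
\end{proposition}

{\it Proof}. Let $\Spec C\subseteq U$ be an open subset with \'etale coordinates $u_1,\ldots,u_d$. A higher derivation $e$ of $R$ extends to a homomorphism $e:C\ra C[[t]]$, and
$$e(a)=\sum_\alpha(e(u)-u)^\alpha\der^{[\alpha]}(a),\quad a\in C.$$
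Indeed, both sides are homomorphisms, and they agree on the $u_i$ and modulo $t$. Therefore
$$e_j=\sum_{|\alpha|=j}e_1(u)^\alpha\der^{[\alpha]}+\mbox{terms of order less than }j.$$
So the symbol of $e_j$ in degree $j$ is the $j$th divided power of $e_1$.

The divided power monomials in any basis of a free module form a basis of its divided power algebra. Hence the $e^{[\alpha]}$ with $|\alpha|\leq m$ form an $\CO_U$-basis of the sheaf of operators of order at most $m$ on $U$. Each element of $\CD(R)$ is therefore a unique linear combination of the $e^{[\alpha]}$ with coefficients in $\Gamma(U,\CO_U)=R$. $\Box$

\section{Singular Nakai algebras in prime characteristic}\label{S3}

In this section, Theorem \ref{A} is proved. We keep its notation and also write $x_1,x_2,x_3$ for $x,y,z$, and $f_i:=\der f/\der x_i$. In case (a),
$$(f_1,f_2,f_3)=(y^{n-1},\;z^{n-1}-xy^{n-2},\;-yz^{n-2}),$$
so the origin is the only common zero of $f,f_1,f_2,f_3$ over an algebraic closure of $K$. In case (b) this holds by assumption. Thus the smooth locus $U$ of $\Spec R$ is the complement of the origin. By Serre's criterion, the connected graded algebra $R$ is a normal domain. It is singular at the origin.

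\medskip

{\bf The two derivations}. Let $E:=\sum_ix_i\,\der/\der x_i$. As $p$ divides $n$, we have $\sum_ix_if_i=0$ in $K[x,y,z]$. By exactness of the Koszul complex of $x,y,z$, there are forms $b_1,b_2,b_3$ of degree $n-2$ such that
\begin{equation}\label{cross}
(f_1,f_2,f_3)=(x_1,x_2,x_3)\times(b_1,b_2,b_3)
\end{equation}
(the vector product). In case (a) we take $(b_1,b_2,b_3)=(z^{n-2},0,y^{n-2})$. Let $\theta:=\sum_ib_i\,\der/\der x_i$. By (\ref{cross}), $\theta(f)=0$, and $E$ and $\theta$ are linearly independent at every point of $U$. So they form a basis of $T_U$, and
\begin{equation}\label{free}
\Der(R)=RE\oplus R\theta.
\end{equation}

\begin{lemma}\label{socle}
The ideal $J:=(f_1,f_2,f_3)$ of $R$ contains all homogeneous elements of degree greater than $3n-6$.
\end{lemma}

{\it Proof}. The module of relations between $f_1,f_2,f_3$ in $R$ is $\Der(R)$. By (\ref{free}), there is an exact sequence of graded modules
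$$0\ra R(-n)\oplus R(3-2n)\ra R(1-n)^3\ra R\ra R/J\ra0.$$
The Hilbert series of the finite dimensional algebra $R/J$ is therefore
$$\frac{(1-3t^{n-1}+t^n+t^{2n-3})(1-t^n)}{(1-t)^3}.$$
This polynomial has degree $3n-6$. $\Box$

\medskip

{\it Definition}. Let $k\geq2$. A {\em $k$-jet} of $\theta$ is a $K$-algebra homomorphism
$$R\ra R[t]/(t^k),\quad x_i\mapsto\sum_{j<k}a_{ij}t^j,$$
where $a_{i0}=x_i$, $a_{i1}=b_i$, and $a_{ij}$ is homogeneous of degree $1+j(n-3)$.

\begin{lemma}\label{start}
The derivation $\theta$ has an $n$-jet in case (a) and a $3$-jet in case (b).
\end{lemma}

{\it Proof}. In case (b), take ${\rm id}+t\theta+t^2\theta^2/2$.

In case (a), let $u:=z/y^{n-2}$. Since $f_1=y^{n-1}$, the elements $y,u$ are \'etale coordinates on $R[y^{-1}]$. Let $\{\der_u^{[j]}\}$ be the corresponding iterative descent in the variable $u$, and $\phi:=\sum_j t^j\der_u^{[j]}$. Then
$$\phi(y)=y,\qquad\phi(z)=z+y^{n-2}t.$$
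As $n$ is a power of $p$, we have $\phi(x^n)\equiv x^n$ modulo $t^n$. Applying $\phi$ to the equation $f=0$ and dividing by $y^{n-1}$, we obtain
$$\phi(x)\equiv x-\sum_{j=1}^{n-1}\binom{n-1}{j}z^{n-1-j}y^{(n-2)(j-1)}t^j\pmod{t^n}.$$
The coefficient of $t^j$ belongs to $R$ and has degree $1+j(n-3)$. For $j=1$ it is $z^{n-2}=b_1$. So $\phi$ induces an $n$-jet of $\theta$. $\Box$

\medskip

{\it Remark}. The next term of this descent does not preserve $R$, since $\der_u^{[n]}(x)=-z^{n(n-2)}/y^{n-1}$ has a pole along the line $x=y=0$.

\begin{lemma}\label{extend}
If $k\geq3$ then each $k$-jet of $\theta$ extends to a $(k+1)$-jet.
\end{lemma}

{\it Proof}. Let $X_i:=\sum_{j<k}a_{ij}t^j\in R[t]$. Then $f(X_1,X_2,X_3)\equiv gt^k$ modulo $t^{k+1}$ for some $g\in R$. Give $t$ the degree $3-n$. Each $X_i$ is then homogeneous of degree one, and so $g$ is homogeneous of degree
$$n+k(n-3)\geq4n-9>3n-6,$$
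where we used $n\geq4$. By Lemma \ref{socle}, $g=-\sum_if_ia_{ik}$ for some homogeneous $a_{ik}\in R$ of degree $1+k(n-3)$. The elements $X_i+a_{ik}t^k$ satisfy the equation $f=0$ modulo $t^{k+1}$. $\Box$

\medskip

{\bf Proof of Theorem \ref{A}}. The homomorphism $x_i\mapsto(1+t)x_i$ is a higher derivation $(E_i)$ of $R$ with $E_1=E$. By Lemmas \ref{start} and \ref{extend}, there is a higher derivation $(\theta_j)$ of $R$ with $\theta_1=\theta$. These two form a frame of $R$. Together with the divided powers of the partial derivatives of $P_m$, they form a frame of $R\otimes P_m$. The theorem now follows from Proposition \ref{frame}. $\Box$

\medskip

{\it Example}. The surfaces $x^4+xy^3+yz^3=0$ for $p=2$, $x^9+xy^8+yz^8=0$ for $p=3$, and $x^p+xy^{p-1}+yz^{p-1}=0$ for $p\geq5$ are counterexamples defined over the prime field.

\section{The algebra of symbols of a Nakai algebra}\label{S4}

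From now on, $K$ has characteristic zero. The main result of this section is Theorem \ref{sym}.

Let $B$ be a normal affine domain of dimension $d$, with field of fractions $Q$ and smooth locus $U$. Symbols of operators on $Q$ lie in the domain $\Sym_Q(\Der(Q))$. This domain contains the normal algebra
$$\CS:=\Gamma(T^*U,\CO)=\bigoplus_{m\geq0}\Gamma(U,\Sym^mT_U).$$
Since $\Gamma(U,\CO_U)=B$, each differential operator on $U$ belongs to $\CD(B)$.

Let $\fg\subseteq\Der(B)$ be a $B$-submodule of rank $d$ which is closed under the Lie bracket. Together with $B$, it generates a subring $\CH(\fg)$ of $\CD(B)$ and a subalgebra $B[\fg]$ of $\CS$. The algebras $B[\fg]$ and $\CS$ have the same field of fractions. Let $A:=B[\Der(B)]$. The part of $\Spec A$ that lies over $U$ is $T^*U$.

\medskip

{\bf The blow-up of $\fg$}. Fix generators $\eta_1,\ldots,\eta_r$ of the $B$-module $\fg$. Let $I$ run through the sets of $d$ indices for which $\eta_I:=(\eta_i)_{i\in I}$ is a $Q$-basis of $\Der(Q)$. Write $\eta_j=\sum_{i\in I}c_{ji}\eta_i$, and let $B_I\subseteq Q$ be the $B$-algebra generated by all the $c_{ji}$. Then $B_I\fg$ is a free $B_I$-module with basis $\eta_I$. For $\eta\in\fg$,
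$$\sum_{i\in I}\eta(c_{ji})\eta_i=[\eta,\eta_j]-\sum_{i\in I}c_{ji}[\eta,\eta_i]\in B_I\fg,$$
and so $\fg(B_I)\subseteq B_I$. By the usual reordering, each product of at most $m$ elements of $\fg$ is a left $B_I$-linear combination of the ordered monomials $\eta_I^\alpha$, $|\alpha|\leq m$. The symbols of these monomials are linearly independent over $Q$. In particular,
\begin{equation}\label{PBW}
\CH(\fg)\subseteq\bigoplus_{\alpha\in\N^d}B_I\eta_I^\alpha.
\end{equation}

The surjection $Q^r\ra\Der(Q)$ defines a rational map from $\Spec B$ to a Grassmannian. Let $Y$ be the closure of its graph. It is projective and birational over $\Spec B$, and its standard charts are the schemes $\Spec B_I$. The sheaf $\CL:=\CO_Y\fg$ is locally free of rank $d$.

\begin{lemma}\label{int}
The symbol of each element of $\CH(\fg)$ is integral over $B[\fg]$.
\end{lemma}

{\it Proof}. Let $V\supseteq B[\fg]$ be a valuation ring of the field of fractions of $B[\fg]$. Choose $I$ so that the determinant of $\eta_I$, with respect to a fixed $Q$-basis of $\Der(Q)$, has the least valuation. By Cramer's rule, $B_I\subseteq V$. By (\ref{PBW}), the symbol belongs to $B_I[\fg]\subseteq V$. The intersection of all such $V$ is the integral closure of $B[\fg]$. $\Box$

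\medskip

{\bf Lifting of symbols}. An element of $\CS$ need not be the symbol of an operator on $B$. The next lemma shows that there is no obstruction in codimension one.

\begin{lemma}\label{lift}
Let $0\neq s\in\Gamma(U,\Sym^lT_U)$ and let $\fp$ be a prime ideal of $A$ of height one. Then there are $a\in A\backslash\fp$ and $P\in\CD(B)$ such that $\sigma(P)=sa$.
\end{lemma}

{\it Proof}. Take $\fg=\Der(B)$ above. Then $Y\ra\Spec B$ is an isomorphism over $U$. Let $\iota:U\ra Y$ be the inclusion. The sheaf $\iota_*\CO_U$ is the union of its coherent subsheaves, so $s\in\Gamma(Y,\CM\otimes\Sym^l\CL)$ for some coherent $\CM\subseteq\iota_*\CO_U$.

Let $\CF_m$ be the subsheaf of the constant sheaf $\CD(Q)$ spanned by the products of at most $m$ elements of $\fg$, with left coefficients in $\CM$. Put $\CF_m:=0$ for $m<0$. On the chart $\Spec B_I$ we have $\CF_m=\oplus_{|\alpha|\leq m}\CM\eta_I^\alpha$, whence
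$$\CF_m/\CF_{m-1}=\CM\otimes\Sym^m\CL.$$
Global sections of $\CF_m$ are operators on $U$, and so they belong to $\CD(B)$. Moreover, $\CF_mB\subseteq\CF_m$ and $\CF_m\fg\subseteq\CF_{m+1}$. These right multiplications induce the natural graded $A$-module structure on
$$H:=\bigoplus_{m}H^1(Y,\CF_m/\CF_{m-1}).$$

{\it Step 1: $H$ is finitely generated and $H_\fp=0$}. The integral scheme $Y':=\Spec_Y(\Sym\,\CL)$ is closed in $Y\times\mathbb{A}^r$. So the natural morphism $Y'\ra\Spec A$ is proper, and it is birational. The module $H$ is the first cohomology of a coherent sheaf on $Y'$, namely the inverse image of $\CM$. Hence $H$ is finitely generated. The preimage of $V(\fp)$ has dimension at most $2d-1=\dim V(\fp)$. So the morphism is finite over a neighbourhood of $\fp$, and $H_\fp=0$.

Thus $Hb=0$ for some homogeneous $b\in A\backslash\fp$, say of degree $e$. Fix an operator $\tilde b$ with symbol $b$ which is a $B$-linear combination of products of $e$ derivations.

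{\it Step 2: approximate liftings}. By a {\em $j$-lifting} of a section of $\CF_m/\CF_{m-1}$ we mean a preimage $P\in\Gamma(Y,\CF_m/\CF_{m-j})$. It extends to a $(j+1)$-lifting iff its image
$$o(P)\in H^1(Y,\CF_{m-j}/\CF_{m-j-1})$$
under the connecting homomorphism is zero. Right multiplication by $\tilde b$ gives $o(P\tilde b)=o(P)b=0$. By induction, $sb^{j-1}$ has a $j$-lifting for every $j\geq1$.

{\it Step 3: exact lifting}. Let $N_j\subseteq H$ be the sum, over all $m$, of the images of the maps $o$ on $\Gamma(Y,\CF_m/\CF_{m-j})$. By naturality of the connecting homomorphism, $N_1\subseteq N_2\subseteq\cdots$ are graded $A$-submodules of $H$. By Step 1, there is $j_0$ such that $N_j=N_{j_0}$ for all $j\geq j_0$.

Let $j>j_0$ and let $P\in\Gamma(Y,\CF_m/\CF_{m-j})$. Since $N_j=N_{j-1}$, we have $o(P)=o(P')$ for some $P'\in\Gamma(Y,\CF_{m-1}/\CF_{m-j})$. Then $P-P'$ has the same symbol as $P$, and it extends to a $(j+1)$-lifting. By Step 2, it follows that $sb^{j_0}$ has a $j$-lifting for every $j$. For large $j$ such a lifting is an element of $\CD(B)$. So we can take $a=b^{j_0}$. $\Box$

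\medskip

We use the following results of Seidenberg (\cite{Se1}, \cite{Se2}) on affine algebras in characteristic zero. A derivation that preserves an ideal preserves its minimal primes. Every derivation preserves the minimal primes of the singular locus. Every derivation of a domain preserves its normalization.

\begin{theorem}\label{sym}
{\rm (Symbols of a Nakai algebra)} Let $R$ be a Nakai algebra, let $B$ be the normalization of $R/\fp_0$ for a minimal prime $\fp_0$, and let $\fg\subseteq\Der(B)$ be the $B$-module generated by the image of $\Der(R)$. Then
\begin{enumerate}
\item $\CS$ is the normalization of $B[\fg]$ and of $A$. In particular, it is finitely generated.
\item $T^*U$ is the preimage of $U$ in $\Spec\CS$, and its complement has codimension at least two.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. The module $\fg$ is closed under the bracket. It has rank $d$, since $\Der$ commutes with localization. Let $G\subseteq\CS$ be the normalization of $B[\fg]$.

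The normalization of $R$ is a product $B\times B'$, which is finite over $R$. So there is $0\neq c\in B$ with $cB\times0\subseteq R$. For $P\in\CD(B)$, the map $a\mapsto(cP(a+\fp_0),0)$ is a differential operator on $R$, and so it belongs to $\CH(R)$. Localizing at $\fp_0$, we get $cP\in\CH(\fg)$. Apply this to the powers of $P$. By Lemma \ref{int}, $c\,\sigma(P)^k\in G$ for all $k\geq1$. As $G$ is Noetherian and normal,
$$\sigma(P)\in G\quad\mbox{for all }P\in\CD(B).$$
In particular, $A\subseteq G$, and $G$ is the normalization of $A$.

Let $s\in\CS$ be homogeneous and let $\fq$ be a prime of $G$ of height one. The prime $\fq\cap A$ has height one, because $A\subseteq G$ is a finite extension of affine domains. By Lemma \ref{lift}, $s\in G_\fq$. The intersection of the rings $G_\fq$ is $G$, so $\CS=G$.

2. The first claim holds for $\Spec A$, and $T^*U$ is normal, so it holds for $\Spec\CS$. Suppose that a prime $\fq$ of $\CS$ of height one lies outside $T^*U$. Then $T^*U\cap\Spec\CS_\fq$ consists of the generic point only. Global sections commute with localization, so $\CS_\fq=\Gamma(T^*U,\CO)_\fq$ is a field. This is a contradiction. $\Box$

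\section{Cones in characteristic zero}\label{S5}

In this section, Theorem \ref{B} is proved. The use of the Euler derivation is modelled on the graded case of the Zariski--Lipman conjecture (\cite{Ho}, \cite{Pl}). Here it is applied to the algebra $\CS$ in place of $R$.

\medskip

{\bf Proof of Theorem \ref{B}}. 1. Suppose that $R\neq R_0$ and that $R$ has no derivation of negative degree. The minimal primes of $R$ are homogeneous. Choose one that does not contain all the elements of positive degree, and let $B$, $\fg$ and $\CS$ be as in Theorem \ref{sym}. Then $B$ is $\N$-graded, and its Euler derivation $E$ is nonzero.

The multiplicative group acts on $U$ and on $T^*U$. This gives a grading $\CS=\oplus_k\CS^k$ that extends the gradings of $B$ and $\Der(B)$. In this proof, `degree' refers to this grading and not to the order of symbols. The algebra $B[\fg]$ is generated by homogeneous elements of nonnegative degree, and the domain $\CS$ is integral over it. Hence $\CS^k=0$ for $k<0$. The symbol $\varepsilon:=\sigma(E)$ is a nonzero element of $\CS^0$.

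Let $L$ and $F$ be the fields of fractions of $\CS^0$ and $\CS$. The localization $\CS':=L\otimes_{\CS^0}\CS$ is a finitely generated, connected graded, normal $L$-algebra. By graded Noether normalization, it is finite over a polynomial algebra $C=L[h_1,\ldots,h_e]$, where $h_i$ is homogeneous of degree $n_i>0$. Let $F_0$ be the field of fractions of $C$.

Let $\lambda$ be the Liouville form on $T^*U$. In \'etale coordinates $u_i$ on $U$,
$$\lambda=\sum_i\sigma(\der/\der u_i)\,du_i.$$
Write its image in $\Omega_{F/L}$ as $\sum_i\varphi_i\,dh_i$, where $\varphi_i\in F$. The Euler derivation of the graded algebra $\CS'$ is $L$-linear and restricts to $E$ on $B$. Evaluating both expressions for $\lambda$ on it, we obtain
\begin{equation}\label{eps}
\varepsilon=\sum_in_ih_i\varphi_i.
\end{equation}

We claim that ${\rm Tr}_{F/F_0}(\varphi_i)\in C$. Let $O_0$ be the localization of $C$ at a prime of height one, and let $O:=O_0\otimes_C\CS'$ be its integral closure in $F$. The local rings of $O$ at maximal ideals are local rings of $\CS$ at primes of height one. By Theorem \ref{sym}.(2), $\lambda$ is regular at these primes. So its image in $\Omega_{F/L}$ is a finite sum $\sum_ka_k\,db_k$ with $a_k,b_k\in O$, and
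$$\varphi_i=\sum_ka_k\frac{\der b_k}{\der h_i}.$$
By Lemma \ref{trace}, ${\rm Tr}_{F/F_0}(\varphi_i)\in O_0$. The intersection of the rings $O_0$ is $C$, and the claim follows.

Taking traces in (\ref{eps}), we see that $[F:F_0]\,\varepsilon$ belongs to the ideal $(h_1,\ldots,h_e)$ of $C$. This is impossible, as it is a nonzero element of $L$.

2. We use induction on $\dim_KR_1$, the case $R_1=0$ being trivial. Let $R_1\neq0$. By statement 1, $R$ has a nonzero homogeneous derivation $\der$ of negative degree. Since $R_1$ generates $R$, the degree is $-1$, and $\der(x)=1$ for some $x\in R_1$. The derivation $\der$ is locally nilpotent, and $\{x^j/j!\}$ is an iterative $\der$-descent. By (\ref{desc}), $R=R'\otimes K[x]$ where $R':=\ker\der\simeq R/(x)$. The algebra $R'$ is reduced and generated in degree one, and $\dim_K R'_1<\dim_K R_1$.

As $\Der(R)=(\Der(R')\otimes K[x])\oplus R\der$, we have
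$$\CD(R')\otimes1\subseteq\CD(R)=\CH(R)=\CH(R')\otimes\CD(K[x]).$$
So $R'$ is a Nakai algebra. By induction it is a polynomial algebra, and then so is $R$. $\Box$

\medskip

{\it Example}. Let $f$ be a weighted homogeneous polynomial in at least two variables with an isolated critical point. Suppose that the weights are positive and at most $\frac12\deg f$. The partial derivatives $f_i$ form a regular sequence. So the derivations of the hypersurface $f=0$ are generated by the Euler derivation and the derivations $f_i\der_j-f_j\der_i$. All of these have nonnegative degree. By Theorem \ref{B}.(1), the coordinate ring is not a Nakai algebra.

\section{Singular loci of small codimension}\label{S6}

In this section, Theorem \ref{C} is proved. We shall use the following fact.

\medskip

$(*)$ {\em Let $M$ be a free module of finite rank over a local ring, and let $N\subseteq M$ be a submodule. If $\Sym(M)$ is integral over the subalgebra generated by $N$, then $N=M$.}

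\medskip

Indeed, over the residue field the image of $N$ must span the image of $M$, and Nakayama's lemma applies.

\begin{lemma}\label{red}
Let $R$, $B$ and $\fg$ be as in Theorem \ref{sym}. Let $\fP$ be a prime of $B$ of height $h$ that lies over a minimal prime $\fp$ of the singular locus of $R$. Then
\begin{enumerate}
\item $B_\fP$ is not regular, and so $h\geq2$.
\item $A_\fP$ is finite over a $B_\fP$-subalgebra generated by $d+h-2$ derivations.
\item If $h=2$ then $\Der(B)_\fP$ is free.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The prime $\fP$ is nonzero and minimal over $\fp B$. By Seidenberg's results, $\fg(\fP)\subseteq\fP$. Suppose that $B_\fP$ is regular. Then $\fg_\fP=\Der(B_\fP)$, by Theorem \ref{sym}.(1) and $(*)$. But a regular parameter of $B_\fP$ is sent to $1$ by a suitable derivation, a contradiction.

2. By statement 1 and Theorem \ref{sym}, the preimage of $V(\fP)$ in $\Spec A$ has dimension at most $2d-2$. So the graded algebra $A_\fP/\fP A_\fP$ has dimension at most $(2d-2)-(d-h)$. It is generated in degree one over an infinite field, and so it is finite over a subalgebra generated by $d+h-2$ elements of degree one. Lift these to derivations. By Nakayama's lemma, the ideal of $A_\fP$ that the lifts generate contains all homogeneous elements of large degree. The statement follows.

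3. The $d$ derivations in statement 2 must be linearly independent over $Q$. They generate a polynomial algebra over $B_\fP$. This algebra is normal and has the same field of fractions as $A_\fP$, so it equals $A_\fP$. Now compare the components of degree one. $\Box$

\medskip

{\bf Proof of Theorem \ref{C}}. 1. $(\Rightarrow)$ This follows from Lemma \ref{red}.(3).

$(\Leftarrow)$ Locally, $\Der(R)$ has a basis $\eta_1,\eta_2$ of globally defined derivations, and $\exp(t\eta_1)$, $\exp(t\eta_2)$ form a frame. By Proposition \ref{frame}, the $R$-module $\CD(R)/\CH(R)$ vanishes locally, hence it is zero.

2. By Lemma \ref{red}.(1), $R$ is regular in codimension one. Being Cohen--Macaulay, it is normal, and we may assume that $R=B$. K\"allstr\"om's theorem \cite{Ka} says that a locally complete intersection in characteristic zero with locally free tangent sheaf is smooth. So, by Lemma \ref{red}.(3), the singular locus has no component of codimension two.

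3. Let $R=P_{d+1}/(f)$. By statement 2, $R$ is normal and regular in codimension two. Suppose that $O:=R_\fp$ is singular for a prime $\fp$ of height three. Let $T:=\Der(O)$, and let $J\subseteq O$ be the ideal generated by the partial derivatives $f_i$ of $f$. The module $O/J$ is nonzero and of finite length, and there is an exact sequence
\begin{equation}\label{jac}
0\ra T\ra O^{d+1}\ra O\ra O/J\ra0.
\end{equation}

By Lemma \ref{red}.(2) and $(*)$, there is a map $\psi:O^{d+1}\ra T$ which is onto on the punctured spectrum. Its kernel is reflexive of rank one. On the punctured spectrum the kernel is the line bundle $(\det T)^{-1}$, which is trivial by (\ref{jac}). Hence $\ker\psi\simeq O$, and ${\rm im}\,\psi$ has depth at least two. As $T$ is torsion free and $T/{\rm im}\,\psi$ has finite length, $\psi$ is onto. We obtain a resolution
$$0\ra O\ra O^{d+1}\ra O^{d+1}\ra O\ra O/J\ra0.$$
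Thus $J$ is a perfect ideal of grade three whose last Betti number is one. By the theorem of Buchsbaum and Eisenbud \cite{BE}, such an ideal is generated by the submaximal Pfaffians of an alternating matrix of odd size with entries in the maximal ideal. Moreover, a proper ideal generated by the submaximal Pfaffians of an alternating matrix of odd size has grade at most three.

The rest of the argument is in the spirit of the hypersurface case of the Zariski--Lipman conjecture \cite{SS}. Write $O=S/(f)$, where $S$ is a four-dimensional local ring of $P_{d+1}$. Lift the matrix to an alternating matrix over $S$, and let $J'$ be its ideal of submaximal Pfaffians. Then $J'$ lies in a prime $\fq$ of height three. The ideal $J'+(f)$ is the preimage of $J$. So it contains all the $f_i$, and it is primary to the maximal ideal. In particular, $f\notin\fq$.

Let $V$ be the localization of the normalization of $S/\fq$ at a maximal ideal. It is a discrete valuation ring, essentially of finite type over $K$. So it has a $K$-derivation $\der$ that sends a uniformizer to $1$. Let $\nu\geq1$ be the order of $f$ in $V$. Then $\der(f)$ has order $\nu-1$. On the other hand, $f_i\in fV$ for all $i$, and so $\der(f)=\sum_if_i\der(x_i)$ has order at least $\nu$. This contradiction completes the proof. $\Box$

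\section{Appendix: A lemma on traces}

This section contains the classical fact that the trace of a regular differential form is regular, in the form used in Section \ref{S5}.

\begin{lemma}\label{trace}
Let $O_0\supseteq\mathbb{Q}$ be a discrete valuation ring with field of fractions $F_0$, and let $O$ be its integral closure in a finite extension $F$ of $F_0$. Let $\der$ be a derivation of $O_0$, extended to $F$. Then ${\rm Tr}_{F/F_0}(a\,\der(b))\in O_0$ for all $a,b\in O$.
\end{lemma}

{\it Proof}. The $O_0$-module $O$ is free of rank $N:=[F:F_0]$. Let $\kappa$ be the residue field of $O_0$. The algebra $\kappa\otimes O$ is a finite product of algebras $\kappa_i[t]/(t^{e_i})$, where the $\kappa_i$ are finite extensions of $\kappa$. As $\kappa$ is infinite and perfect, this algebra is generated by one element. By Nakayama's lemma, $O=O_0[w]$ for some $w$.

Let $g\in O_0[X]$ be the minimal polynomial of $w$. Applying $\der$ to the equation $g(w)=0$ gives $g'(w)\der(w)\in O$. Hence $a\,\der(b)\in g'(w)^{-1}O$. By Euler's formulas, ${\rm Tr}_{F/F_0}(w^i/g'(w))$ is $0$ for $0\leq i<N-1$ and is $1$ for $i=N-1$. The lemma follows. $\Box$

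\end{document}
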